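# Noether and Halphen bounds in every dimension, and the slopes of the normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbf P^r$ be a smooth complex variety of dimension $n$, codimension $c$ and degree $d$. Let $y_1\le\dots\le y_c$ be the Harder–Narasimhan slopes of its normal bundle, normalized so that $\mathcal O_X(1)$ has slope $1$. We prove that every semistable bundle $E$ on $X$ satisfies
$$\frac{h^0(E)}{\operatorname{rk}E}\le\frac d{n!}\int_{[0,1]^c}\Big(\mu(E)+\frac{r+1}2-\sum u_iy_i\Big)_+^n\,du .$$
The bound does not depend on the rank, and it is asymptotically sharp on complete intersections of all types. Moreover $y_1\cdots y_c\le d$, with equality exactly for complete intersections. We deduce a Halphen theorem in arbitrary dimension: under a first order version of the flag conditions, complete intersections have the largest geometric genus. No separation between the degrees of the flag is assumed.

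---

A space curve of degree $d$ which lies on no surface of degree $<s$ has genus at most $\frac{d^2}{2s}+\frac d2(s-4)+1$ when $d\ge s^2$. This is the theorem of Halphen, Gruson and Peskine [GP]. In higher codimension one imposes a *flag condition*: a lower bound $s_i$ for the degree of the $i$-dimensional varieties containing the curve. The curves of maximal genus are studied in [CCD] and [D2]. They lie on a flag of varieties whose curve sections have maximal genus in turn. For the geometric genus of varieties of higher dimension there are the bounds of Harris [H] and Di Gennaro [D1].

The results of [CCD], [D1] and [D2] need each degree in the flag to be much larger than the next. So they leave out, for instance, complete intersections of hypersurfaces of equal degree. In this paper we replace the flag of varieties with the Harder–Narasimhan flag of the normal bundle, which exists with no assumption on the degrees. It turns out to control the sections of every semistable bundle.

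We first introduce some notation. Let $X\subset\mathbf P^r$ be a smooth, irreducible, complex projective variety of dimension $n\ge1$, codimension $c\geq 1$ and degree $d$. Let $H$ be its hyperplane class and $N$ its normal bundle. For a torsion free sheaf $E$ on $X$ put
$$\mu(E)=\frac{c_1(E)\cdot H^{n-1}}{d\,\operatorname{rk}E}.$$
Semistability always refers to $\mu$. The *normal slopes* $y_1\le\dots\le y_c$ of $X$ are the slopes of the Harder–Narasimhan factors of $N$, each repeated as many times as the rank of its factor. Since $N(-1)$ is globally generated, $y_1\ge1$. The normal slopes of a complete intersection are the degrees of its equations. We write $x_+=\max\{x,0\}$ and $u\cdot y=\sum u_iy_i$. Every integral in $du$ is taken over $[0,1]^c$.

Now fix positive real numbers $\delta_1\le\dots\le\delta_c$ with product $d$. The classical flag condition asks that every variety of codimension $i$ containing $X$ have degree at least $\delta_1\cdots\delta_i$. We say that $X$ satisfies the *first order flag condition* $\delta=(\delta_1,\dots,\delta_c)$ if
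$$\frac d{y_{i+1}\cdots y_c}\ge\delta_1\cdots\delta_i\qquad(1\le i<c).\tag{0.1}$$
We will also use a weaker condition. Put $T_k=\sum_{i>c-k}(\delta_i-y_i)$, so that $T_0=0$. The condition is
$$T_c+T_k\ge0\qquad(0\le k<c).\tag{0.2}$$

**Theorem.**

*(a) For every semistable vector bundle $E$ on $X$,*
$$\frac{h^0(X,E)}{\operatorname{rk}E}\le\frac d{n!}\int\Big(\mu(E)+\frac{r+1}2-u\cdot y\Big)_+^n\,du.$$

*(b) One has $y_1\cdots y_c\le d$. Equality holds if and only if $X$ is a complete intersection, whose type is then $(y_1,\dots,y_c)$.*

*(c) There is a number $d_0$, depending only on $r$, with the following property. Let $Z\subset\mathbf P^r$ be an integral variety of dimension $n\ge2$, nonsingular in codimension one. Suppose that its degree is $d=\delta_1\cdots\delta_c\ge d_0$, where $\delta_1\le\dots\le\delta_c$ are positive integers. Suppose also that its general linear curve section satisfies (0.1), or only (0.2). Then*
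$$p_g(Z)\le p_g(Y),$$
*where $Y\subset \mathbf P^r$ is a smooth complete intersection of type $\delta$. Equality forces $Z$ to be a complete intersection of type $\delta$.*

Here $p_g(Z)$ is the geometric genus of a resolution. We do not prove (c) under the classical flag condition; see Remark (ii).

For a plane curve, (a) gives $h^0(E)/\operatorname{rk}E\le\frac12(\mu+\frac32)_+^2$. For integers $\mu\ge 0$ this exceeds Noether's number $\binom{\mu+2}2$ (see [Ha]) by only $\frac18$. So (a) is a form of Noether's theorem in all dimensions, codimensions and ranks. Bounds in higher rank for plane curves, and for curves on K3 surfaces, were obtained by Feyzbakhsh and Li [FL] by another method. One may also compare (a) with the estimates of Le Potier, Simpson and Langer ([HL], §3.3, and [L]). Their shift depends on the rank, and they do not involve the normal bundle. The equality case in (b) is a numerical counterpart of the criteria for complete intersections by the splitting of the normal bundle, as in [HH].

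All three statements come from one inequality. Let
$$B_r(t)=\frac1{r!}\sum_{i=0}^{r+1}(-1)^i\binom{r+1}i(t-i)_+^r\tag{0.3}$$
be the density of the sum of $r+1$ independent variables, each uniform in $[0,1]$. This function is continuous, positive exactly on $(0,r+1)$, and symmetric about $\frac{r+1}2$. It satisfies the standard identities
$$\sum_{j\in\mathbf Z}B_r(t-j)=1,\qquad\sum_{j\in\mathbf Z}jB_r(t-j)=t-\frac{r+1}2.\tag{0.4}$$

**Lemma.** *For every semistable vector bundle $E$ on $X$ and every real number $t$,*
$$\sum_{j\in\mathbf Z}B_r(t-j)\,h^0(E(j))\le\operatorname{rk}E\cdot\frac d{n!}\int\big(t+\mu(E)-u\cdot y\big)_+^n\,du.\tag{2.1}$$
*If $X$ is a complete intersection and $E=\mathcal O_X$, then equality holds for all $t$.*

The proof of the Lemma reduces modulo $p$ and pulls $E$ back by the Frobenius morphism of the ambient space. Sections on a Frobenius thickening are estimated through truncated symmetric powers of the conormal bundle in [P], §5. We claim no novelty for this device, nor for its use when $E=\mathcal O_X$. Harder–Narasimhan slopes enter Frobenius computations in a similar way in Hilbert–Kunz theory ([Br], [T]). The inequality in (b) is akin to the estimates on formal neighbourhoods of Bost [B] and Bogomolov–McQuillan [BM]. Our contribution is the bound for all semistable bundles, its use to settle the equality case in (b), and the exact bound (c).

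The Theorem has the following consequences.

**Corollary.**

*(i) Let $X$ be a curve and $E$ a semistable bundle on it. Put $\chi=\chi(E)/\operatorname{rk}E$. Then*
$$\frac{h^0(E)}{\operatorname{rk}E}\le\int\Big(\chi+d\sum_i\big(\tfrac12-u_i\big)y_i\Big)_+du\ \le\ \chi_++\frac d{4\sqrt3}\sqrt{y_1^2+\dots+y_c^2}.$$

*(ii) Let $X$ have any dimension and any degree, and let $\pi$ be its sectional genus. If $X$ satisfies (0.1) for some real $\delta$, then*
$$2\pi-2\le d\Big(\sum_i\delta_i-c-2\Big),\qquad p_g(X)\le\frac d{n!}\int\Big(u\cdot\delta-\frac{r+1}2\Big)_+^n du.$$
*If $N$ is semistable, this applies with $\delta_1=\dots=\delta_c=d^{1/c}$.*

We now come to the proofs, starting with the Lemma.

**Proof of the Lemma.** We need two facts on a vector bundle $G$ over a smooth projective curve $D$.

*First fact (any characteristic).* Let $f:D'\to D$ be a finite morphism of smooth curves. Suppose that $f^*G$ has a filtration whose quotients are line bundles $L_\alpha$. Then
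$$h^0(D,G)\le\operatorname{rk}G+\frac1{\deg f}\sum_\alpha(\deg L_\alpha)_+,\tag{2.2}$$
and $h^0(D,G)=0$ if all the $L_\alpha$ have negative degree.

Indeed, let $G'\subset G$ be the subsheaf generated by the global sections. It contains a trivial bundle of the same rank, with quotient of length $\deg G'$. Hence $h^0(G)\le\operatorname{rk}G'+\deg G'$. Intersecting the filtration with $f^*G'$ gives $\deg f^*G'\le\sum(\deg L_\alpha)_+$. The last assertion is clear.

*Second fact (characteristic zero).* For every $\varepsilon>0$ one can choose $f$ and the filtration so that the numbers $\deg L_\alpha/\deg f$ are, in some order, within $\varepsilon$ of the Harder–Narasimhan slopes of $G$. Here slope means degree divided by rank.

We argue by induction on the rank $\rho$. In characteristic zero finite pullbacks preserve semistability ([HL], Lemma 3.2.2), and finitely many covers are dominated by a single one. So we may assume that $G$ is semistable, of slope $\nu$, and that $\rho\ge2$.

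On the bundle of rank one quotients of $G$, let $\xi$ be the tautological class and $\phi$ the class of a fibre. We have $(\xi-(\nu+\varepsilon)\phi)^\rho=-\rho\varepsilon<0$. So this class is negative on some irreducible curve, which cannot lie in a fibre. Its normalization gives a cover $f$ and a quotient line bundle $L$ of $f^*G$ with
$$\nu\le\deg L/\deg f<\nu+\varepsilon.$$
Divide the Harder–Narasimhan slopes of the kernel by $\deg f$. The resulting numbers are at most $\nu$, and their sum exceeds $(\rho-1)\nu-\varepsilon$. Hence they lie in $(\nu-\varepsilon,\nu]$. Applying the induction hypothesis to the kernel proves the second fact, with $2\varepsilon$ in place of $\varepsilon$.

Now return to $X$. By the theorem of Mehta and Ramanathan ([HL], §7.2), a semistable sheaf stays semistable on a general hypersurface section of large degree. So there is a chain of smooth irreducible varieties
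$$X=X_n\supset X_{n-1}\supset\dots\supset X_1=D,\qquad X_i\in|\mathcal O_{X_{i+1}}(m_i)|,$$
such that $E|_D$ is semistable and the Harder–Narasimhan filtration of $N$ restricts to that of $N|_D$. If $n=1$ we take $D=X$. Put $e=\deg D=d\,m_1\cdots m_{n-1}$. Filtering sections by their orders of vanishing along the chain, we get, for any vector bundle $G$ on $X$,
$$h^0(X,G)\le\sum_{k\in\mathbf Z_{\ge0}^{n-1}}h^0\big(D,G|_D(-k\cdot m)\big).\tag{2.3}$$

Fix $t$ and $\varepsilon>0$. By the second fact there is a cover $f:D'\to D$ on which $f^*E$ and $f^*N$ have filtrations with line bundle quotients $M_\beta$ and $L_1,\dots,L_c$, where
$$\mu_\beta:=\frac{\deg M_\beta}{e\deg f},\quad\eta_i:=\frac{\deg L_i}{e\deg f}\qquad\text{satisfy}\qquad|\mu_\beta-\mu(E)|<\varepsilon,\quad|\eta_i-y_i|<\varepsilon.$$

Spread all these data out over a finitely generated ring, and specialize to a sufficiently general geometric closed point, of characteristic $p$. The varieties stay smooth and irreducible. The cover, the filtrations and the degrees are preserved. The finitely many numbers $h^0(E(j))$ occurring in (2.1) do not decrease. From now on we work in characteristic $p$, where no semistability will be used.

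Let $q$ be a power of $p$, and let $F$ be the $q$-th power Frobenius morphism of $\mathbf P^r$. Put $l=\lfloor tq\rfloor$. Then
$$F_*\mathcal O(l)=\bigoplus_j\mathcal O(j)^{\oplus b_j},$$
where $b_j$ is the number of $a\in\{0,\dots,q-1\}^{r+1}$ with $\sum a_i=l-qj$. As $q\to\infty$, we have $b_j/q^r\to B_r(t-j)$. Regard $E$ as a sheaf on $\mathbf P^r$ and put $\mathcal E=F^*E$. The projection formula gives
$$h^0(\mathcal E(l))=\sum_jb_j\,h^0(E(j)).\tag{2.4}$$

Let $\mathcal I$ be the ideal sheaf of $X$, and let $\mathcal I^{[q]}$ be the ideal generated by the $q$-th powers of its local sections. The sheaf $\mathcal E$ is locally free over $\mathcal O/\mathcal I^{[q]}$. The graded sheaf of its $\mathcal I$-adic filtration is the vector bundle
$$G_q=F_X^*E\otimes\big(\operatorname{Sym}N^\vee/(q\text{-th powers of sections of }N^\vee)\big)$$
on $X$, of rank $q^c\operatorname{rk}E$. Here $F_X$ is the $q$-th power Frobenius morphism of $X$. Thus $h^0(\mathcal E(l))\le h^0(X,G_q(l))$.

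The second factor of $G_q$ has as local basis the monomials with all exponents $<q$ in any local frame of $N^\vee$. Using frames adapted to the filtration of $f^*N$, we see that $f^*G_q$ has a filtration with quotients
$$M_\beta^{q}\otimes L_1^{-a_1}\otimes\dots\otimes L_c^{-a_c},\qquad0\le a_i<q.$$

Apply (2.3) to $G_q(l)$, and then (2.2) to each summand. Only $O(q^{n-1})$ summands are nonzero, so the rank terms in (2.2) contribute $O(q^{n-1+c})=O(q^{r-1})$. Therefore
$$h^0(\mathcal E(l))\le e\sum_{\beta,a,k}\big(l+q\mu_\beta-a\cdot\eta-k\cdot m\big)_++O(q^{r-1}).$$
After division by $q^r$, the right side is a Riemann sum in $u=a/q$ and $v=k/q$. Since
$$\int_{\mathbf R_{\ge0}^{n-1}}(x-v\cdot m)_+\,dv=\frac{x_+^n}{n!\,m_1\cdots m_{n-1}},$$
letting $q\to\infty$ and using (2.4) yields
$$\sum_jB_r(t-j)h^0(E(j))\le\frac d{n!}\sum_\beta\int(t+\mu_\beta-u\cdot\eta)_+^n\,du.$$
This inequality then holds in characteristic zero. Letting $\varepsilon\to0$ gives (2.1).

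Finally take $E=\mathcal O_X$, and define a polynomial
$$K(z)=\sum_j\kappa_jz^j=(1-z)^{r+1}\sum_{j\ge0}h^0(\mathcal O_X(j))z^j.$$
Use (0.3) on the left of (2.1), and integrate in each $u_i$ on the right. Then (2.1) reads
$$\sum_j\kappa_j(t-j)_+^r\le\frac d{y_1\cdots y_c}\sum_{A\subset\{1,\dots,c\}}(-1)^{|A|}\Big(t-\sum_{i\in A}y_i\Big)_+^r.\tag{2.5}$$
For a complete intersection, $d=\prod y_i$ and $K(z)=\prod(1-z^{y_i})$. So the two sides agree. $\square$

Next we prove the Theorem.

**Proof of the Theorem.** *Part (a).* Two general forms of degree $j>0$ give an exact sequence
$$0\to E(-j)\to E^{\oplus2}\to E(j).$$
Hence $2h^0(E)\le h^0(E(-j))+h^0(E(j))$. For $t=\frac{r+1}2$ the weights $B_r(t-j)$ are even in $j$ and have sum $1$. So the left side of (2.1) is at least $h^0(E)$. This proves (a).

*Part (b).* For $0<t<1$, inequality (2.5) says $t^r\le d\,t^r/(y_1\cdots y_c)$. Thus $y_1\cdots y_c\le d$. Equality clearly holds for complete intersections.

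Conversely, assume $y_1\cdots y_c=d$. Call a nonzero finite sum $\sum a_\alpha z^\alpha$, with real exponents, *positive* or *negative* according to the sign of its term of lowest exponent. Taking $t$ slightly larger than that exponent in (2.5), we see that
$$K(z)-\prod_{k=1}^c(1-z^{y_k})\quad\text{is zero or negative.}\tag{1.1}$$

Let $S$ be the homogeneous coordinate ring of $\mathbf P^r$, and let $I$ be the ideal of $X$. We construct inductively forms $P_1,\dots,P_c\in I$, of degrees $y_1,\dots,y_c$, whose differentials are independent at a general point of $X$. We will use twice that a torsion free quotient $Q$ of $N$ of rank $i$ satisfies
$$i\,\mu(Q)\ge y_1+\dots+y_i.\tag{1.2}$$

Suppose that $P_1,\dots,P_i$ have been found, with $0\le i<c$, and let $J$ be the ideal they generate. Let $K_J(z)$ be $(1-z)^{r+1}$ times the Hilbert series of $S/J$. When we divide a graded module by a form of degree $y$, its Hilbert series is multiplied by $1-z^y$, and then a series with nonnegative coefficients is added. Therefore $K_J-\prod_{k\le i}(1-z^{y_k})$ is zero or positive. On the other hand,
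$$\prod_{k\le i}(1-z^{y_k})-\prod_{k\le c}(1-z^{y_k})$$
is positive, with lowest exponent $y_{i+1}$. Together with (1.1), this shows that $K-K_J$ is negative, with lowest exponent $j_1\le y_{i+1}$.

In other words, $h^0(\mathcal O_X(j))=\dim(S/J)_j$ for $j<j_1$, while $h^0(\mathcal O_X(j_1))<\dim(S/J)_{j_1}$. Let $j_0$ be the least degree in which $I\ne J$. Then $j_0\le j_1\le y_{i+1}$, and
$$(S/J)_j\to H^0(\mathcal O_X(j))\ \text{ is bijective for }j<j_0.\tag{1.3}$$

Choose $P\in I_{j_0}\setminus J$. We claim that $dP$ is independent of $dP_1,\dots,dP_i$ at a general point of $X$. Suppose it is not. By (1.2), the image of
$$(dP_1,\dots,dP_i):N\to\bigoplus_{k\le i}\mathcal O_X(y_k)$$
has degree at least that of the target. So this map is surjective outside a set of codimension at least two. It follows that $dP=\sum A_k\,dP_k$ on $N$, with $A_k\in H^0(\mathcal O_X(j_0-y_k))$.

By (1.3) the $A_k$ are restrictions of forms. The form $P'=P-\sum A_kP_k$ is then singular along $X$, so its partial derivatives lie in $I_{j_0-1}=J_{j_0-1}$. By Euler's formula $P'\in J$, hence $P\in J$. This contradiction proves the claim.

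Now apply (1.2) to the image of $(dP_1,\dots,dP_i,dP)$. We get $j_0\ge y_{i+1}$. So $j_0=y_{i+1}$, and we may take $P_{i+1}=P$.

At the end of the construction, $X$ is a generically reduced component of the scheme $P_1=\dots=P_c=0$, and $\deg X=\prod\deg P_i$. By the refined Bézout theorem ([F], Example 12.3.1), the sum of the degrees of all irreducible components of this scheme is at most $\prod\deg P_i$. So there is no other component. The scheme is therefore a generically reduced complete intersection, and it equals $X$. This proves (b).

Before proving (c), we check that (0.1) implies (0.2). By (0.1) and (b), $\sum_{i>c-k}\log(\delta_i/y_i)\ge0$ for all $k\le c$. The $y_i$ are positive and nondecreasing, so summation by parts gives
$$T_k\ge\sum_{i>c-k}y_i\log(\delta_i/y_i)\ge0\qquad(0\le k\le c).\tag{1.4}$$

*Part (c).* Let $C$ and $\Gamma$ be the general linear curve sections of $Z$ and $Y$. They are smooth curves of degree $d$ in $\mathbf P^{c+1}$. In this part $y$ denotes the normal slopes of $C$, and $B=B_{c+1}$. We assume (0.2).

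Put $w(j)=\binom{j-1}{n-2}$ for $j\ge1$, and $w(j)=0$ for $j\le0$. We begin with the estimate of Harris [H]. On a resolution of $Z$, restrict canonical forms successively to $n-1$ general hyperplane sections, using adjunction and filtering by the orders of vanishing. This gives
$$p_g(Z)\le\sum_jw(j)\,h^0(\omega_C(-j))=\sum_jw(j)\,h^1(\mathcal O_C(j)).$$
For $Y$ and $\Gamma$ equality holds, since all the restriction maps are surjective. Hence, putting $\varphi(j)=h^1(\mathcal O_\Gamma(j))-h^1(\mathcal O_C(j))$, we have
$$p_g(Y)-p_g(Z)\ge\sum_jw(j)\varphi(j).\tag{1.5}$$

By adjunction, $2g(C)-2=d(\sum y_i-c-2)$. So the integer $\gamma=g(\Gamma)-g(C)$ equals $dT_c/2$, and it is nonnegative by (0.2).

Suppose first that $\gamma=0$. Then $T_c=0$ and all $T_k\ge0$, that is, $\delta$ majorizes $y$. By strict concavity of the logarithm, $\prod y_i\ge\prod\delta_i=d$, with equality only if $y=\delta$. By (b), $C$ is a complete intersection of type $\delta$. Thus $\varphi=0$, and (1.5) gives $p_g(Z)\le p_g(Y)$.

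In this case $Z$ is itself a complete intersection. Indeed, let $V$ be an integral variety whose general hyperplane section is a complete intersection of positive dimension. The maps $H^1(\mathcal I_V(j-1))\to H^1(\mathcal I_V(j))$ are surjective, and these groups vanish for $j<0$. So they all vanish. The equations of the section therefore lift, and they generate the ideal of $V$. Apply this $n-1$ times.

From now on $\gamma\ge1$. We show that the right side of (1.5) is positive when $d$ is large. For a vector $x$ with positive entries, put
$$\Psi_t(x)=\int(u\cdot x-t)_+\,du.$$
By (0.4),
$$\sum_jB(t-j)\chi(\mathcal O_C(j))=d\Big(t-\frac12\sum y_i\Big)=d\int(t-u\cdot y)\,du.$$
Subtracting this from (2.1) for $\mathcal O_C$ gives $\sum_jB(t-j)h^1(\mathcal O_C(j))\le d\,\Psi_t(y)$. For $\Gamma$ the Lemma gives equality, with $\delta$ in place of $y$. Therefore
$$\sum_jB(t-j)\varphi(j)\ge d\big(\Psi_t(\delta)-\Psi_t(y)\big).\tag{1.6}$$

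We estimate the right side along the segment $x=(1-s)y+s\delta$, $0\le s\le1$. Let $\Omega=\{u\in[0,1]^c:u\cdot x\ge t\}$, and let $|\Omega|$ be its volume. The partial derivatives of $\Psi_t$ at $x$ are $\psi_i=\int_\Omega u_i\,du$.

Since $x_1\le\dots\le x_c$, exchanging two coordinates of $u$ shows that $\psi_1\le\dots\le\psi_c$. A line parallel to the first axis which meets $\Omega$ does so in an interval $[\alpha,1]$, so $\psi_1\ge|\Omega|/2$. Also $\psi_c\le\min\{|\Omega|,\frac12\}$. Summation by parts and (0.2) now give
$$\frac{d}{ds}\Psi_t(x)=\psi_1T_c+\sum_{i=1}^{c-1}(\psi_{i+1}-\psi_i)T_{c-i}\ \ge\ (2\psi_1-\psi_c)T_c\ \ge\ \big(|\Omega|-\tfrac12\big)_+T_c.$$
If $s\ge\frac12$ and $t\le\delta_c/8$, then $\Omega$ contains the set $\{u_c\ge\frac14\}$, and so $|\Omega|\ge\frac34$. Integrating in $s$ and using (1.6), we obtain
$$\sum_jB(t-j)\varphi(j)\ge0\ \text{ for all }t,\qquad\sum_jB(t-j)\varphi(j)\ge\frac\gamma4\ \text{ for }t\le\frac{\delta_c}8.\tag{1.7}$$

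It remains to pass from these averages to the sum in (1.5). The operator sending a polynomial $R$ to the polynomial $j\mapsto\int B(t-j)R(t)\,dt$ preserves degrees and leading coefficients. So there is a polynomial $R$ with
$$\int B(t-j)R(t)\,dt=\binom{j-1}{n-2}\qquad\text{identically in }j.$$
There is an integer $t_0\ge1$ such that $R\ge1$ on $[t_0,\infty)$; for $n=2$ we have $R=1$. For a constant $M\ge1$ define
$$\theta(t)=\begin{cases}0&t<0,\\ M&0\le t<t_0,\\ R(t)&t\ge t_0,\end{cases}\qquad\widetilde w(j)=\int B(t-j)\theta(t)\,dt.$$
Then $\widetilde w(j)=w(j)$ unless $-c-2<j<t_0$. For these finitely many $j$, the function $B(t-j)$ has positive integral over $[0,t_0]$. So we can choose $M$ such that $\widetilde w\ge w$ everywhere. All these choices depend only on $n$ and $c$.

By (1.7),
$$\sum_j\widetilde w(j)\varphi(j)=\int\theta(t)\sum_jB(t-j)\varphi(j)\,dt\ge\frac{\gamma\,\delta_c}{32}.$$
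By Riemann–Roch, for $j<t_0$ we have
$$\varphi(j)=\gamma+h^0(\mathcal O_\Gamma(j))-h^0(\mathcal O_C(j))\le\gamma+\binom{t_0+c+1}{c+1}.$$
Since $\gamma\ge1$, it follows that $\sum_j(\widetilde w(j)-w(j))\varphi(j)\le M'\gamma$, where $M'$ depends only on $n$ and $c$. Now (1.5) gives
$$p_g(Y)-p_g(Z)\ge\Big(\frac{\delta_c}{32}-M'\Big)\gamma.$$
As $\delta_c\ge d^{1/c}$, the right side is positive when $d>(32M')^c$. There are finitely many pairs $(n,c)$ for each $r$, so (c) follows. $\square$

We end with the Corollary.

**Proof of the Corollary.** (i) For a curve, Riemann–Roch and adjunction give
$$\chi=d\Big(\mu(E)+\frac{r+1}2-\frac12\sum y_i\Big).$$
So the first inequality is (a). The function $\zeta(u)=d\sum(\frac12-u_i)y_i$ has mean $0$ and mean square $d^2\sum y_i^2/12$. The second inequality follows from $(\chi+\zeta)_+\le\chi_++\zeta_+$ and
$$\int\zeta_+\,du=\frac12\int|\zeta|\,du\le\frac12\Big(\int\zeta^2du\Big)^{1/2}.$$

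(ii) We have $2\pi-2=d(\sum y_i-c-2)$ and $\mu(\omega_X)=\sum y_i-r-1$. So the first bound is the inequality $T_c\ge0$ of (1.4).

Apply (a) to $\omega_X$ and replace each $u_i$ by $1-u_i$. This gives the second bound with $y$ in place of $\delta$. The integral is a symmetric, convex function of $y$, nondecreasing in each variable. By (1.4), $\delta$ weakly majorizes $y$. So the integral does not decrease when $y$ is replaced by $\delta$.

If $N$ is semistable, then all the $y_i$ are equal, and they are at most $d^{1/c}$ by (b). Hence (0.1) holds with $\delta_i=d^{1/c}$. $\square$

**Remark.** (i) Let $X$ be a complete intersection and $E=\mathcal O_X(k)$. By the Lemma, the bound in (a) is an average of the numbers $h^0(\mathcal O_X(k+j))$ with $|j|<\frac{r+1}2$. For any homogeneous ideal $I$, the quotient $\dim(S/I)_k/\dim S_k$ is nonincreasing in $k$. So the ratio of the two sides of (a) tends to $1$ as $k\to\infty$, uniformly over all complete intersections in $\mathbf P^r$. This includes the range where $k$ is comparable with the degrees of the equations.

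(ii) The classical flag condition does not imply (0.1). A smooth quintic curve on a quadric cone in $\mathbf P^3$ has genus $2$ and passes through the vertex. Its normal bundle has degree $22$, and the equation of the cone gives a quotient line bundle of degree $9$. So $y=(\frac95,\frac{13}5)$. For $\delta=(2,\frac52)$ the classical condition holds and (0.1) fails, while (0.2) holds with $T_2+T_1=0$. This is why we proved (c) under (0.2). We do not know whether the classical flag condition always implies (0.2). If it does, then (c) holds under the classical condition on the curve section, for all $\delta_1\le\dots\le\delta_c$.

(iii) By (b), a smooth specialization of complete intersections of type $\delta$ is again one if and only if its normal slopes are still $\delta_1,\dots,\delta_c$. Similarly, a smooth variety with $N\cong\bigoplus\mathcal O_X(\delta_i)$ and degree $\prod\delta_i$ is a complete intersection, with no assumption of linear normality.
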